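# A short proof of semiprojectivity for Kirchberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the liftability of a homomorphism from a separable C\*-algebra is preserved by asymptotic unitary equivalence along a path starting at 1. The proof uses only a quasicentral approximate unit. A UCT Kirchberg algebra with finitely generated K-theory and torsion-free $K_1$ is, up to asymptotic unitary equivalence, a retract of a Cuntz–Krieger algebra. Spielberg's theorem that such an algebra is semiprojective follows at once. We also obtain a short proof of Enders's extension of that theorem.

## 1. Introduction

A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite C\*-algebra. Homomorphisms are \*-homomorphisms, and ideals are closed and two-sided. A separable C\*-algebra $A$ is *semiprojective* [2] if, for every C\*-algebra $D$ and every upward directed family of ideals $J_i\subseteq D$, each homomorphism $A\to D/\overline{\bigcup_i J_i}$ lifts to some $D/J_i$.

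We give a new proof of the following result.

**Theorem A** (Spielberg [17, Theorem 3.12]). *Let $A$ be a Kirchberg algebra, unital or not, that satisfies the universal coefficient theorem (UCT). If $K_\ast(A)$ is finitely generated and $K_1(A)$ is torsion-free, then $A$ is semiprojective.*

### Previous results

Blackadar proved that Cuntz–Krieger algebras [2] and $\mathcal O_\infty$ [3] are semiprojective. Szymański [18] proved Theorem A when $\operatorname{rank}K_1\le\operatorname{rank}K_0$. Spielberg proved the general case by modelling $A$ on an infinite graph and lifting the generators through two nested inductions.

The strongest result, and the shortest earlier proof known to me, are due to Enders [8]. He showed that a Kirchberg algebra is semiprojective if and only if it is KK-semiprojective. In particular, torsion in $K_1$ is allowed. Building on work of Neubüser [12], he first constructs a partially liftable endomorphism in the KK-class of the identity. He then lifts an asymptotic unitary equivalence between this endomorphism and the identity.

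The second step is the hard one in [8], because the lifting lemma there requires a bound on the length of a path of unitaries. To obtain that bound, Enders establishes a Basic Homotopy Lemma for Kirchberg algebras. This involves classifying maps out of $C(\mathbb T)\otimes A$, showing that a KK-obstruction vanishes, and using Phillips's bound on the exponential length of $\mathcal O_\infty$.

### What is new

We keep Enders's two-step scheme and simplify both steps.

First, **no length bound is needed** (Lemma 1). The lifting step therefore becomes an elementary fact about arbitrary C\*-algebras. Write $\tilde B$ for $B$ if $B$ is unital, and for its unitization otherwise.

**Theorem B.** *Let $A$ be a separable C\*-algebra, let $q\colon D\to B$ be a surjective homomorphism, and let $\varphi\colon A\to D$ and $\psi\colon A\to B$ be homomorphisms. Suppose that $(u_t)_{t\ge0}$ is a norm-continuous path of unitaries in $\tilde B$ with $u_0=1$ and*
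$$\lim_{t\to\infty}u_t\,q(\varphi(a))\,u_t^*=\psi(a)\qquad(a\in A).$$
*Then $\psi$ lifts to a homomorphism $A\to D$.*

Enders [8, Section 3] proved this for unital maps, assuming that $B$ is a unital Kirchberg algebra and that $A$ is locally approximated by finite direct sums of simple, nuclear, KK-semiprojective algebras.

Second, for Theorem A **the partially liftable endomorphism can be made to factor through one explicit Cuntz–Krieger algebra** (Section 3). This treats the unital and nonunital cases together.

Compared with [8], our proof of Theorem A dispenses with:

- the Basic Homotopy Lemma and all estimates of exponential length;
- shape systems and the continuity of $KK(A,-)$;
- Kirchberg's existence theorem for nonsimple targets;
- Blackadar's theorem on semiprojectivity of stabilizations.

As in the earlier proofs, the deep input is Kirchberg–Phillips classification. Like Enders, we use it for homomorphisms. It holds for all Kirchberg algebras, semiprojective or not. The only semiprojectivity result quoted for Theorem A is the classical one for Cuntz–Krieger algebras. No result of [8] or [17] is used.

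The device behind Lemma 1 is to let a quasicentral approximate unit serve as a homotopy parameter. It is familiar from work of Connes and Higson [4], Manuilov and Thomsen (see [14, Section 1]), and Shulman [16]. Kishimoto [11] proved a lifting theorem in the spirit of Theorem B for asymptotically inner flows.

## 2. Lifting asymptotic unitary equivalences

**Lemma 1.** *Let $q\colon D\to B$ be a surjective homomorphism of unital C\*-algebras, let $F\subseteq D$ be finite, and let $\varepsilon>0$. Let $(w_t)_{t\in[0,1]}$ be a norm-continuous path of unitaries in $B$ with $w_0=1$ and*
$$\|[w_t,q(x)]\|<\varepsilon\qquad(x\in F,\ t\in[0,1]).$$
*Then $w_1$ lifts to a unitary $v\in D$ with $\|[v,x]\|<\varepsilon$ for all $x\in F$.*

*Proof.* Let $W$ be the set of unitaries $w\in B$ with $\|[w,q(x)]\|<\varepsilon$ for all $x\in F$. Call $w$ *good* if it has a unitary lift $v$ with $\|[v,x]\|<\varepsilon$ for all $x\in F$.

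*Claim. If $w$ is good, $k\in B$ is self-adjoint, and $e^{isk}w\in W$ for all $s\in[0,1]$, then $e^{ik}w$ is good.*

Let $v$ be a lift witnessing that $w$ is good, and let $h$ be a self-adjoint lift of $k$. Let $(e_\lambda)_{\lambda\in\Lambda}$ be an approximate unit of positive contractions for $J=\ker q$ that is quasicentral in $D$ [1]. Each of the unitaries
$$v_\lambda=\exp\bigl(i(1-e_\lambda)h(1-e_\lambda)\bigr)\,v$$
lifts $e^{ik}w$. Since $F$ is finite, it suffices to show that $\limsup_\lambda\|[v_\lambda,x]\|<\varepsilon$ for each $x\in F$.

Consider the C\*-algebra of bounded nets $\Lambda\to D$ modulo those tending to zero. It contains $D$ as the constant nets. Let $c$ be the class of $(1-e_\lambda)$. Then $0\le c\le1$, $c$ commutes with $D$, and $cJ=0$. Moreover,
$$\limsup_\lambda\|[v_\lambda,x]\|=\|z\|,\qquad\text{where }z=[e^{ic^2h}v,\,x]\in C^*(D,c).$$
Choose an irreducible representation $\rho$ of $C^*(D,c)$ with $\|\rho(z)\|=\|z\|$. As $c$ is central, $\rho(c^2)$ is a scalar $s\in[0,1]$. Hence
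$$\rho(z)=\rho\bigl([e^{ish}v,\,x]\bigr).$$
If $s=0$, this gives $\|z\|\le\|[v,x]\|<\varepsilon$. If $s>0$, then $cJ=0$ forces $\rho(J)=0$. So $\rho|_D$ factors through $q$, and $\|z\|\le\|[e^{isk}w,q(x)]\|<\varepsilon$. This proves the claim.

The set $W$ is open in the unitary group. By compactness there is $\delta\in(0,2)$ such that every unitary within $\delta$ of some $w_t$ lies in $W$. Choose $0=t_0<\dots<t_m=1$ with $\|w_{t_{j+1}}-w_{t_j}\|<\delta$. Using the principal logarithm, write $w_{t_{j+1}}w_{t_j}^*=e^{ik_j}$. For $s\in[0,1]$ we have
$$\|e^{isk_j}-1\|\le\|e^{ik_j}-1\|<\delta,$$
so $e^{isk_j}w_{t_j}\in W$. Since $w_0=1$ is good, $m$ applications of the claim show that $w_1$ is good. ∎

The claim returns the same $\varepsilon$ that it is given. This is why the number of steps, and hence the length of the path, does not matter. Theorem B now follows by a telescoping argument, as in [8].

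*Proof of Theorem B.* Let $D^+$ be $D$ with a new unit adjoined, and extend $q$ to a unital surjection $D^+\to\tilde B$. Choose finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$ with dense union in $A$. By the assumed convergence, there are $0=t_0<t_1<\cdots$ tending to infinity such that
$$\|[u_{t_n}^*u_t,\,q\varphi(a)]\|=\|u_t\,q\varphi(a)\,u_t^*-u_{t_n}\,q\varphi(a)\,u_{t_n}^*\|<2^{-n}\qquad(a\in F_n,\ t\ge t_n).$$
Apply Lemma 1 to the path $u_{t_n}^*u_t$, $t\in[t_n,t_{n+1}]$. It gives a unitary $v_n\in D^+$ that lifts $u_{t_n}^*u_{t_{n+1}}$ and satisfies $\|[v_n,\varphi(a)]\|<2^{-n}$ for $a\in F_n$.

Put $V_n=v_0v_1\cdots v_{n-1}$, so that $q(V_n)=u_{t_n}$. Define homomorphisms $\varphi_n\colon A\to D$ by $\varphi_n(a)=V_n\varphi(a)V_n^*$. Then
$$\|\varphi_{n+1}(a)-\varphi_n(a)\|=\|[v_n,\varphi(a)]\|<2^{-n}\qquad(a\in F_n).$$
The maps $\varphi_n$ are contractive and converge on a dense set, so they converge pointwise to a homomorphism $\Psi\colon A\to D$. Finally,
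$$q\Psi(a)=\lim_n u_{t_n}\,q\varphi(a)\,u_{t_n}^*=\psi(a).\qquad∎$$

Homomorphisms $\varphi,\psi\colon A\to B$ are *asymptotically unitarily equivalent* if $u_t\varphi(a)u_t^*\to\psi(a)$ for all $a\in A$, for some norm-continuous path of unitaries $(u_t)_{t\ge0}$ in $\tilde B$. Here $u_0$ is arbitrary.

**Corollary 2.** *Let $A$ be separable and let $P$ be semiprojective. Suppose that $\alpha\colon A\to P$ and $\beta\colon P\to A$ are homomorphisms and that $\beta\alpha$ is asymptotically unitarily equivalent to $\mathrm{id}_A$. Then $A$ is semiprojective.*

*Proof.* Let $u_t\,\beta\alpha(a)\,u_t^*\to a$. Replacing $\beta$ by $u_0\beta(\cdot)u_0^*$ and $u_t$ by $u_tu_0^*$, we may assume that $u_0=1$.

Let $\sigma\colon A\to D/\overline{\bigcup_i J_i}$ be a homomorphism. Since $P$ is semiprojective, $\sigma\beta$ lifts to some $\gamma\colon P\to D/J_i$. Let $E\subseteq D/J_i$ be the preimage of $\sigma(A)$. Then $\gamma\alpha\colon A\to E$ lifts $\sigma\beta\alpha$. Apply Theorem B to the surjection $E\to\sigma(A)$ and the image of the path $(u_t)$ under the unital extension of $\sigma$. It yields a lift $A\to E\subseteq D/J_i$ of $\sigma$. ∎

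## 3. Proof of Theorem A

We use three standard facts. Kasparov products are written as compositions.

**(KP) Classification** (Kirchberg [10] and Phillips [13]; in this form, see [9, Theorems A and B]). Let $A$ and $B$ be Kirchberg algebras.

1. Every $x\in KK(A,B)$ is the class of an injective homomorphism $A\to B$. If $A$ and $B$ are unital and $x_\ast[1_A]=[1_B]$, the homomorphism can be chosen unital.
2. Two injective homomorphisms $A\to B$ with the same KK-class are asymptotically unitarily equivalent, provided that $B$ is stable or that both algebras and both maps are unital.

Also, every Kirchberg algebra is unital or stable (Zhang [19]).

**(UCT)** (Rosenberg and Schochet [15, Theorem 1.17 and Proposition 7.3].) Let $A$ and $B$ be separable, and let $A$ satisfy the UCT. Every graded homomorphism $K_\ast(A)\to K_\ast(B)$ is induced by an element of $KK(A,B)$. An element of $KK(A,A)$ that induces an automorphism of $K_\ast(A)$ is invertible.

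**(CK) Cuntz–Krieger algebras** ([5], [6], [15]; semiprojectivity is from [2]). Let $M$ be a square matrix of size at least 2 with strictly positive integer entries. Let $\mathcal O_M$ be the Cuntz–Krieger algebra of the finite graph with $M_{ij}$ edges from $i$ to $j$. Then $\mathcal O_M$ is a unital, semiprojective Kirchberg algebra satisfying the UCT. Its K-groups are
$$K_0(\mathcal O_M)\cong\operatorname{coker}(M^t-I),\qquad K_1(\mathcal O_M)\cong\ker(M^t-I),$$
and $[1]$ corresponds to the class of $(1,\dots,1)$.

**Proposition 3.** *Let $A$ and $P$ be Kirchberg algebras, with $P$ unital and semiprojective. Suppose that $x\in KK(A,P)$ and $y\in KK(P,A)$ satisfy $y\circ x=[\mathrm{id}_A]$. If $A$ is unital, suppose also that $x_\ast[1_A]=[1_P]$. Then $A$ is semiprojective.*

*Proof.* If $A$ is unital, then $y_\ast[1_P]=[1_A]$ as well. By (KP1), $x$ and $y$ are the classes of injective homomorphisms $\alpha\colon A\to P$ and $\beta\colon P\to A$, both unital if $A$ is unital. If $A$ is not unital, it is stable. In either case (KP2) shows that $\beta\alpha$ is asymptotically unitarily equivalent to $\mathrm{id}_A$. Apply Corollary 2. ∎

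The next lemma is well known. We include an explicit matrix.

**Lemma 4.** *Let $G$ be a finitely generated abelian group and let $g\in G$. There is a matrix $M$ as in (CK) with $(K_0(\mathcal O_M),[1])\cong(G,g)$ and $K_1(\mathcal O_M)\cong\mathbb Z^{\operatorname{rank}G}$.*

*Proof.* Write $G=\bigoplus_{j=1}^k\mathbb Z/d_j\mathbb Z$ with $k\ge1$ and $d_j\ge0$, and let $f_j$ generate the $j$th summand. After changing the signs of some $f_j$, we have $g=-\sum_j m_jf_j$ with integers $m_j\ge0$. Put $d_0=m_0=0$ and
$$M_{ij}=1+m_j+\delta_{ij}(1+d_i)\qquad(0\le i,j\le k).$$
Let $e_0,\dots,e_k$ be the standard basis of $\mathbb Z^{k+1}$. Row $0$ of $M-I$ is $r=e_0+\sum_{j\ge1}(1+m_j)e_j$, and row $i$ is $r+d_ie_i$. Hence
$$\operatorname{coker}(M^t-I)=\mathbb Z^{k+1}/\langle r,\,d_1e_1,\dots,d_ke_k\rangle\cong G,$$
where $e_j\mapsto f_j$ for $j\ge1$ and $e_0\mapsto-\sum_{j\ge1}(1+m_j)f_j$. This map sends $e_0+\dots+e_k$ to $g$. The kernel of a square integer matrix is free of the same rank as its cokernel, which gives $K_1$. ∎

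*Proof of Theorem A.* Let $r_i=\operatorname{rank}K_i(A)$. By hypothesis, $K_1(A)\cong\mathbb Z^{r_1}$. Lemma 4 gives a Cuntz–Krieger algebra $P=\mathcal O_M$ with
$$K_0(P)\cong K_0(A)\oplus\mathbb Z^{r_1},\qquad K_1(P)\cong\mathbb Z^{r_1+r_0}\cong K_1(A)\oplus\mathbb Z^{r_0},$$
and with $[1_P]=([1_A],0)$ if $A$ is unital.

By (UCT), the inclusion of the first summands and the projection onto them are induced by elements $x\in KK(A,P)$ and $y'\in KK(P,A)$. The product $y'\circ x$ induces the identity on $K_\ast(A)$, so it is invertible. Put $y=(y'\circ x)^{-1}\circ y'$. Then $y\circ x=[\mathrm{id}_A]$, and Proposition 3 shows that $A$ is semiprojective. ∎

For example, for the algebra $\mathcal P_\infty$ highlighted in [17], which has $K_0=0$ and $K_1=\mathbb Z$, one can take $M=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. For $\mathcal O_\infty$ one can take $M=\left(\begin{smallmatrix}2&2\\1&3\end{smallmatrix}\right)$.

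## 4. Torsion in $K_1$

This section is not needed for Theorem A. It shows that Theorem B also gives Enders's stronger result.

A separable C\*-algebra $A$ is *KK-semiprojective* [7] if, for every separable $D$ and every increasing sequence of ideals $J_n\subseteq D$, each element of $KK(A,D/\overline{\bigcup_n J_n})$ lifts to some $KK(A,D/J_n)$. This holds if $A$ satisfies the UCT and $K_\ast(A)$ is finitely generated [7, Proposition 3.14].

As in [8], we now need Kirchberg's existence theorem for nonsimple targets [9, Theorem A]:

**(E)** Let $A$ be a unital Kirchberg algebra, and let $B$ be a unital C\*-algebra containing two isometries with orthogonal ranges. Every $x\in KK(A,B)$ with $x_\ast[1_A]=[1_B]$ is the class of a unital homomorphism.

**Theorem C** (Enders [8]). *Every KK-semiprojective Kirchberg algebra $A$ is semiprojective. In particular, Theorem A holds without the assumption that $K_1(A)$ is torsion-free.*

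*Proof.* Suppose first that $A$ is unital. Let $\sigma\colon A\to D/J$ be a nonzero homomorphism, where $J=\overline{\bigcup_i J_i}$. Since $A$ is simple, $\sigma$ is injective.

We make the usual reductions. Choose a separable C\*-subalgebra $D'\subseteq D$ whose image in $D/J$ is $\sigma(A)$. The maps $D'/(D'\cap J_i)\to D/J_i$ are isometric, so $\bigcup_i(D'\cap J_i)$ is dense in $D'\cap J$. By separability, an increasing sequence of these ideals already has dense union. So we may assume that $D$ is separable, that the ideals form a sequence $(J_n)$, and that $D/J=A$ and $\sigma=\mathrm{id}_A$. Lifting $1_A$ to a projection in some $D/J_n$ and passing to the corresponding corner, we may also assume that $D$ is unital.

Write $q_n\colon D/J_n\to A$ for the quotient map. For large $n$:

- $D/J_n$ contains two isometries with orthogonal ranges, because $A$ does and these relations are partially liftable [2];
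- $[\mathrm{id}_A]$ lifts to an element $x\in KK(A,D/J_n)$.

By continuity of $K_0$, we may increase $n$ so that $x_\ast[1]=[1]$. By (E), $x$ is the class of a unital homomorphism $\varphi\colon A\to D/J_n$. By (KP2), there is a path of unitaries $(u_t)$ in $A$ with $u_t\,q_n\varphi(a)\,u_t^*\to a$ for all $a\in A$.

Increase $n$ once more, so that $u_0$ lifts to a unitary $v\in D/J_n$. Theorem B, applied to $v\varphi(\cdot)v^*$ and the path $u_tu_0^*$, gives a lift of $\mathrm{id}_A$ to $D/J_n$.

Now suppose that $A$ is nonunital, and let $p\in A$ be a nonzero projection. The corner $P=pAp$ is a unital Kirchberg algebra. It is full, so its inclusion into $A$ is a KK-equivalence. Thus $P$ is KK-semiprojective, and hence semiprojective by the unital case. Proposition 3 shows that $A$ is semiprojective. ∎
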